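\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\up}[1]{\ulcorner #1 \urcorner}

\title{Harmonic forms on generalized normal crossing varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kawamata's injectivity, vanishing and torsion freeness
theorem for generalized simple normal crossing varieties, using
harmonic forms on the strata in place of mixed Hodge theory.
\end{abstract}

\section{Introduction}

A generalized simple normal crossing (GSNC) variety looks locally like a product
of normal crossing divisors, and has smooth strata.
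Products of this kind arise when an induction on the dimension leads to a reducible
divisor on a reducible variety, as in \cite{invent}.
Such an induction needs the theorems of Koll\'ar \cite{Kollar} on these varieties.

Kawamata proved them in \cite{K}~Theorem~14, with a version for
$\mathbf{Q}$-divisors in \cite{K}~Theorem~15.
This is the main theorem to which the constructions of \cite{K} lead.
Its proof passes through a mixed Hodge complex, variations of mixed Hodge
structures and their canonical extensions, the semisimplicity and invariant cycle
theorems, and Kummer coverings.
Our aim is to prove both versions in full (Theorems~\ref{main} and~\ref{main2})
without any of these.
The intermediate results of \cite{K} are neither used nor reproved.

The idea is the following.
By duality, injectivity amounts to the surjectivity of a multiplication map
$s: H^k(X,L^{-n-1}) \to H^k(X,L^{-1})$.
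Both groups are computed by $(0,q)$-forms on the strata.
The harmonic ones are characterized by equations which do not involve the K\"ahler
metric (Lemma~\ref{harmonic}).
These equations survive restriction to a smaller stratum, and also multiplication by the
pointwise adjoint $s^*$ of $s$.
Thus $s^*$ is a map of complexes in the direction opposite to $s$.
The composition $ss^*=|s|^2$ is positive definite on each stratum, hence a
quasi-isomorphism, and surjectivity follows (Theorem~\ref{surjective}).

There are two other approaches to such theorems.
On the algebraic side, Fujino \cite{Fujino} treats simple normal crossing pairs
by mixed Hodge structures on cohomology with compact support.
Ambro \cite{Ambro} treats generalized normal crossing pairs by a simplicial
reduction to the logarithmic Esnault--Viehweg theorem, which in turn rests on
desingularization, cyclic coverings and Hodge to de Rham degeneration;
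see also \cite{Murayama}.
On the analytic side, Enoki \cite{Enoki} proved the smooth case by the Bochner
technique.
Cao and P\u{a}un \cite{CP} extended his theorem to log canonical pairs by a Hodge
decomposition for currents.
The work closest to ours is that of Chan, Choi and Matsumura \cite{CCM},
continued in \cite{CCM2} and \cite{QSZ}.
They treat a simple normal crossing divisor by harmonic forms on its strata,
combined with adjoint ideal sheaves, residue formulas for inner products,
and an induction on the codimension of the strata.

Lemma~\ref{harmonic} is not new: it is Enoki's computation in dual form.
After complex conjugation it is the description of harmonic forms by parallel
holomorphic forms in \cite{DPS} and \cite{Wu}.
Stability under restriction is the counterpart of the harmonicity of residues in
\cite{CCM}, \cite{CCM2} and \cite{QSZ}.
What we add is the use of $s^*$ as a map of Mayer--Vietoris complexes.
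It handles all strata at once, because bijectivity, unlike injectivity,
passes from the columns of a double complex to the total complex.
The residue computations and the induction over the strata disappear,
and no resolution of singularities is needed.

\S 2 contains two elementary facts on GSNC varieties.
The argument just described is carried out in \S 3, and the main theorem is deduced in \S 4.
In \S 5 we treat $\mathbf{Q}$-divisors by reading the same argument in orbifold charts.

All schemes are over $\mathbf{C}$, and we identify algebraic and analytic coherent
cohomology on projective schemes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{GSNC varieties}

Let $X$ be a reduced projective scheme, not necessarily connected,
with irreducible components $X_1,\dots,X_t$.
For a non-empty set of indices $I$, let $X_I=\bigcap_{i \in I}X_i$ be the scheme
theoretic intersection.
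The irreducible components of the $X_I$ are the {\em closed strata}.
Following \cite{K}, we call $X$ a {\em GSNC variety} if:

\begin{enumerate}
\item Every analytic germ $(X,x)$ is isomorphic to
$\{\mu_1=\dots=\mu_l=0\} \subset (\mathbf{C}^N,0)$, where the $\mu_j$ are the products
of pairwise disjoint sets of coordinates.

\item Every closed stratum is smooth.
\end{enumerate}

Such an $X$ is a local complete intersection.
So its dualizing sheaf $\cO_X(K_X)$ is invertible, its connected components are
equidimensional, and Serre duality holds on each of them.
A Cartier or $\mathbf{Q}$-Cartier divisor is {\em permissible} if its support contains no
closed stratum.

Since $X_i$ is smooth, its germ at a point is a single branch of $X$, that is,
a coordinate subspace in the local model.
Hence $X_I$ is locally a reduced coordinate subspace, and
\[
X^{(p)} = \coprod_{|I|=p+1} X_I
\]
is a disjoint union of closed strata.
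Their dimensions may vary, and a stratum may occur more than once.
With this indexing only simplices appear:

\begin{Prop}\label{MV}
The sequence
\[
0 \to \cO_X \to \cO_{X^{(0)}} \xrightarrow{\delta} \cO_{X^{(1)}}
\xrightarrow{\delta} \cO_{X^{(2)}} \to \cdots
\]
is exact, where $\delta$ is the \v{C}ech differential.
\end{Prop}

\begin{proof}
We may complete at a point $x$.
In the local model the sequence is then a direct product of complexes, one for each
monomial $z^a$.
Let $J$ be the set of $i$ such that $x \in X_i$ and $z^a \vert_{X_i} \ne 0$.
The monomial is non-zero on $X_I$ exactly when $I \subset J$, and on $X$ exactly when
$J \ne \emptyset$.
Its complex is therefore either zero or the augmented cochain complex of the
simplex with vertex set $J$, which is exact.
\end{proof}

\begin{Lem}\label{Bertini}
Let $f: X \to S$ be a morphism to a projective scheme, and $H$ a general member of a
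very ample linear system on $S$.
Then $X'=f^*H$ is permissible and is a GSNC variety, possibly empty.
Its closed strata are the connected components of the $Y \cap X'$, where $Y$ runs
over the closed strata of $X$.
\end{Lem}

\begin{proof}
By Bertini's theorem, $X'$ cuts out a smooth divisor on every closed stratum.
In the local model at $x \in X'$, the smallest stratum is the subspace whose
coordinates are those not occurring in any $\mu_j$.
A local equation of $X'$ has non-zero differential on this subspace, so it can be taken
as one of these coordinates.
Then $X'$ is obtained by adding this coordinate as $\mu_{l+1}$, and its branches at $x$
are the $X_i \cap X'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Harmonic forms on the strata}

Let $Y$ be a compact K\"ahler manifold and $E$ a hermitian holomorphic line bundle
on it, with Chern connection $\nabla'+\dbar$ and curvature form $\sqrt{-1}\Theta(E)$.
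Let $A^q(Y,E)$ be the space of smooth $E$-valued $(0,q)$-forms, and $\cH^q(Y,E)$ the
subspace of {\em harmonic} forms, those killed by $\dbar$ and $\dbar^*$.
Besides the Dolbeault resolution, we use two classical facts
(\cite{Demailly}~Chapters~VI and~VII).
The first is the Hodge theorem: $\cH^q(Y,E)$ is finite dimensional and maps
isomorphically to $H^q(Y,E)$.
The second is the Bochner--Kodaira--Nakano identity between the Laplacians of
$\dbar$ and $\nabla'$:
\[
\Box_{\dbar} = \Box_{\nabla'} + [\sqrt{-1}\Theta(E),\Lambda].
\]

\begin{Lem}\label{harmonic}
Assume that the curvature form of $E$ is $-\theta$ with $\theta \ge 0$.
Then $u \in A^q(Y,E)$ is harmonic if and only if
\begin{equation}\label{equations}
\nabla'u=0 \quad \text{and} \quad \theta \wedge u=0.
\end{equation}
\end{Lem}

\begin{proof}
At each point choose an orthonormal coframe such that
$\theta=\sqrt{-1}\sum \lambda_j\, \zeta_j \wedge \bar\zeta_j$, with $\lambda_j \ge 0$,
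and write $u=\sum u_J\, \bar\zeta_J$.
We have $(\nabla')^*u=0$ for reasons of type, so the identity above gives
\[
\|\dbar u\|^2+\|\dbar^*u\|^2
= \|\nabla'u\|^2 + \int_Y \sum_J \sum_{j \notin J} \lambda_j |u_J|^2.
\]
The integrand is non-negative.
It vanishes exactly when $\lambda_ju_J=0$ for all $J$ and $j \notin J$, that is,
when $\theta \wedge u=0$.
\end{proof}

By a hermitian metric on a line bundle over a GSNC variety we mean one which is smooth on every
closed stratum.
Conditions on its curvature are imposed on every closed stratum.

\begin{Thm}\label{surjective}
Let $X$ be a projective GSNC variety, and let $E$ and $G$ be hermitian line bundles on $X$
with curvature forms $-\theta$ and $n\theta$, where $\theta \ge 0$ and $n>0$.
Let $s \in H^0(X,G)$ be a section which vanishes identically on no closed stratum.
Then
\[
s: H^k(X,E \otimes G^{-1}) \to H^k(X,E)
\]
is surjective for all $k$.
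\end{Thm}

\begin{proof}
Choose a K\"ahler metric on each closed stratum; no compatibility is required.
The double complex
\[
A(E) = \bigl(A^q(X^{(p)},E),\ \delta,\ \dbar\bigr)
\]
computes $H^{\bullet}(X,E)$, by Proposition~\ref{MV} and the Dolbeault resolution.
The same holds for $E \otimes G^{-1}$, and the map in the statement is induced by
$s: A(E \otimes G^{-1}) \to A(E)$.
The equations (\ref{equations}) are preserved by restriction to submanifolds.
Hence the spaces $\cH^q(X^{(p)},E)$ form a double subcomplex $\cH(E) \subset A(E)$,
on which $\dbar=0$.

Let $s^*=\langle\, \cdot\, ,s\rangle$, a smooth section of $G^{-1}$ with $ss^*=|s|^2$.
Since the Chern connection is unitary and $\dbar s=0$, we have $\nabla's^*=0$.
So if $u$ satisfies (\ref{equations}), then so does $s^*u$.
The curvature form of $E \otimes G^{-1}$ is $-(n+1)\theta$.
Thus $s^*u$ is harmonic by Lemma~\ref{harmonic}, and in particular $\dbar(s^*u)=0$.
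As multiplication by $s^*$ also commutes with $\delta$, we obtain maps of double complexes
\begin{equation}\label{composition}
\cH(E) \xrightarrow{\ s^*\ } A(E \otimes G^{-1}) \xrightarrow{\ s\ } A(E).
\end{equation}

On $\dbar$-cohomology, the composition is a direct sum of the maps
\[
\cH^q(Y,E) \to H^q(Y,E), \qquad u \mapsto [\,|s|^2u\,]
\]
for closed strata $Y$.
If $|s|^2u=\dbar v$, then
\[
\int_Y |s|^2|u|^2 = (\dbar v,u) = (v,\dbar^*u) = 0,
\]
and $u=0$ because $s$ is non-zero on a dense subset of $Y$.
These maps are therefore injective, hence bijective by the Hodge theorem.
Since the double complexes are bounded, the composition (\ref{composition}) is
bijective on total cohomology.
Hence its second arrow is surjective on total cohomology.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Injectivity and vanishing}

The following contains \cite{K}~Theorem~14, where $S$ is assumed to be normal and the
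hypothesis of (3) is imposed throughout.
The passage from (1) to (2) and (3) is the standard one (\cite{Kollar}, \cite{EV}).

\begin{Thm}\label{main}
Let $f: X \to S$ be a morphism from a projective GSNC variety to a projective scheme.
Let $L$ be a Cartier divisor on $X$ such that $\cO_X(mL) \cong f^*P$ for a positive
integer $m$ and an ample line bundle $P$ on $S$.

(1) If $n>0$ and $s \in H^0(X,\cO_X(nL))$ defines a permissible Cartier divisor $D$, then
\[
s: H^p(X,\cO_X(K_X+L)) \to H^p(X,\cO_X(K_X+L+D))
\]
is injective for all $p$.

(2) $H^q(S,R^pf_*\cO_X(K_X+L))=0$ for all $p \ge 0$ and $q>0$.

(3) If $S$ is a variety and every closed stratum maps onto $S$, then
$R^pf_*\cO_X(K_X)$ is torsion free for all $p$.
\end{Thm}

\begin{proof}
(1) Replacing $m$ by a multiple, we may assume that $P$ is very ample.
The $m$-th root of the pull-back of a Fubini--Study metric is a metric on $\cO_X(L)$ with
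curvature form $\theta \ge 0$.
We apply Theorem~\ref{surjective} to $E=\cO_X(-L)$ and $G=\cO_X(nL)$, and take Serre duals
on each connected component of $X$.

\vskip 1pc

(2) We use induction on $\dim S$, the case $\dim S \le 0$ being trivial.
Put $\cF^p=R^pf_*\cO_X(K_X+L)$.
Let $H$ be a general member of $|P^k|$, with $k$ so large that $P^k$ is very ample and no
$\cF^p(H)$ has higher cohomology.
Let $X'=f^*H$.
Since $H$ contains no associated point of any $\cF^p$, adjunction gives short exact sequences
\[
0 \to \cF^p \to \cF^p(H) \to R^pf_*\cO_{X'}(K_{X'}+L \vert_{X'}) \to 0.
\]
The last term has no higher cohomology, by Lemma~\ref{Bertini} and the induction
hypothesis for $X' \to H$.
Hence $H^q(S,\cF^p)=0$ for $q \ge 2$.
The Leray spectral sequence now identifies $H^1(S,\cF^p)$ with a subspace of
$H^{p+1}(X,\cO_X(K_X+L))$.
This subspace is killed by the map to $H^{p+1}(X,\cO_X(K_X+L+X'))$, because the
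Leray spectral sequence is functorial and the $\cF^j(H)$ have no higher cohomology.
By (1) for $D=X'$, it is zero.

\vskip 1pc

(3) Let $T$ be the torsion subsheaf of $\cF=R^pf_*\cO_X(K_X)$.
Choose $n>0$ and a non-zero $\tau \in H^0(S,P^n)$ which annihilates $T$.
The divisor of $f^*\tau$ is permissible by the assumption on the strata.
For all large $k$, Serre vanishing gives
\[
H^p(X,\cO_X(K_X) \otimes f^*P^k) = H^0(S,\cF \otimes P^k).
\]
By (1) for the line bundle $f^*P^k$ and the section $f^*\tau^k$ of its $n$-th power,
multiplication by $\tau^k$ is injective on this space.
Hence $H^0(S,T \otimes P^k)=0$ for all large $k$, and $T=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$\mathbf{Q}$-divisors}

A {\em GSNC divisor} is a permissible Cartier divisor $B$ which induces a reduced simple
normal crossing divisor on every closed stratum.
Let $L$ be a permissible $\mathbf{Q}$-Cartier divisor whose support is such a $B$.
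As in \cite{K}, its round up $\up{L}$ is the Cartier divisor which induces
$\up{L \vert_Y}$ on every closed stratum $Y$.\footnote{To see that it exists, add a
multiple of $B$ to make $L$ effective.
The $\up{L \vert_Y}$ are compatible with restriction because all $B \vert_Y$ are reduced.
So their equations $g_i$ on the components $X_i$ through a point $x$ have unit ratios on
the $X_i \cap X_j$, and we can scale the $g_i$ so that these ratios equal $1$ at $x$.
The logarithms of the ratios form a cocycle.
By Proposition~\ref{MV}, the $g_i$ can be multiplied by units so that they agree, and they
then glue.}
Put
\[
\Delta=\up{L}-L, \qquad E=\cO_X(-\up{L}).
\]
Assume that $mL$ is Cartier and that $\cO_X(mL)$ has a hermitian metric with curvature form
$m\theta \ge 0$.
The inclusion $E^m=\cO_X(-mL-m\Delta) \subset \cO_X(-mL)$ gives $E$ a metric with curvature
form $-\theta$ outside the support of $\Delta$.
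This metric becomes smooth on local branched coverings.
The construction is standard on a single manifold (cf.\ \cite{CP}, \cite{Cao}~\S 1);
we recall it and check that it is compatible with restriction.

Near a point of a closed stratum $Y$, choose coordinates such that
\[
\Delta \vert_Y=\sum_{j=1}^r \frac{a_j}{m}\{z_j=0\}, \qquad 0<a_j<m.
\]
A {\em chart} is the map $\pi$ given by $z_j=w_j^m$ for $j \le r$ and $z_j=w_j$ for $j>r$.
The charts make $Y$ a compact complex orbifold.
If $e$ is a local frame of $E$, then $|e|$ is $\prod |z_j|^{a_j/m}$ times a smooth
positive function.
So the norm of
\[
\tilde e = w_1^{-a_1} \cdots w_r^{-a_r}\,\pi^*e
\]
is smooth and positive on the whole chart.
Taking $\tilde e$ as a frame, we extend the pull-back of $E$ from the complement of $\Delta$
to a hermitian line bundle on the chart.
The holomorphic sections of this extension are those of locally bounded norm.
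Hence it is independent of the choices, and we obtain a hermitian orbifold line bundle on $Y$.

In this section $A^q(Y,E)$ denotes the space of its smooth $(0,q)$-forms.
These are the $E$-valued forms $u$ on $Y \setminus \operatorname{Supp}\Delta$ such that, on every
chart, $\pi^*u=\alpha \otimes \tilde e$ with $\alpha$ smooth on the whole chart.

\begin{Lem}\label{orbifold}
(a) The sheaves of these forms are a fine resolution of $E \vert_Y$.

(b) If $Y' \subset Y$ are closed strata, then restriction maps $A^q(Y,E)$ to $A^q(Y',E)$.

(c) The orbifold $Y$ has a K\"ahler metric.
\end{Lem}

\begin{proof}
(a) The sheaves are modules over the smooth functions on $Y$, hence fine.
Exactness in positive degrees follows from the Dolbeault lemma on a chart, by averaging over
the Galois group of $\pi$.
The kernel in degree $0$ consists of the $ge$ such that
$w_1^{a_1} \cdots w_r^{a_r}\pi^*g$ is holomorphic.
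Since $0<a_j<m$, this says that the Laurent series of $g$ has no negative exponents.

(b) For $j \le r$, the function $z_j \vert_{Y'}$ vanishes only on the support of
$\Delta \vert_{Y'}$.
So it is a unit times a monomial in the coordinates defining this support, and it has an
$m$-th root on a small chart of $Y'$.
Therefore the inclusion lifts locally to a holomorphic map of charts.
The pull-back of $\tilde e$ has smooth positive norm, so it is a frame of the extended bundle
on the chart of $Y'$.

(c) Let $\omega$ be a K\"ahler form on the manifold $Y$, and let $\sigma_j$ be sections of
hermitian line bundles which define the components of $\Delta \vert_Y$.
We take
\[
\omega+\varepsilon\sqrt{-1}\sum_j \partial\dbar |\sigma_j|^{2/m}.
\]
On a chart we have $|\sigma_j|^{2/m}=\rho_j|w_j|^2$ for $j \le r$, with $\rho_j$ a smooth
positive function of $z$, and
\[
\partial\dbar(\rho_j|w_j|^2)
=\rho_j\,\eta_j \wedge \bar\eta_j+\rho_j|w_j|^2\,\partial\dbar\log\rho_j,
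\qquad \eta_j=dw_j+w_j\,\partial\log\rho_j.
\]
The remaining $|\sigma_j|^{2/m}$ are smooth in $z$.
By compactness, for small $\varepsilon>0$ our form is bounded below on the charts of a finite cover by
$\frac12\pi^*\omega+\varepsilon\sqrt{-1}\sum_{j \le r}\rho_j\,\eta_j \wedge \bar\eta_j$.
This is positive definite: the kernel of $\pi^*\omega$ at a point is spanned by the
$\partial/\partial w_j$ with $j \le r$ and $w_j=0$, and $\eta_j=dw_j$ there for these $j$.
\end{proof}

The Hodge theorem, as stated in \S 3, holds for a hermitian orbifold line bundle on a compact
K\"ahler orbifold (\cite{Baily}, \cite{Ma}; see \cite{Cao}~Theorem~1.6 for the present notation).
We can now prove \cite{K}~Theorem~15, again with no assumption on the images of the strata:

\begin{Thm}\label{main2}
Let $f: X \to S$ be a morphism from a projective GSNC variety to a projective scheme.
Let $L$ be a permissible $\mathbf{Q}$-Cartier divisor whose support is a GSNC divisor.
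Assume that $mL$ is Cartier and $\cO_X(mL) \cong f^*P$ for a positive integer $m$ and an ample
line bundle $P$ on $S$.

(1) If $n>0$, $nL$ is Cartier and $s \in H^0(X,\cO_X(nL))$ defines a permissible Cartier
divisor $D$, then
\[
s: H^p(X,\cO_X(K_X+\up{L})) \to H^p(X,\cO_X(K_X+\up{L}+D))
\]
is injective for all $p$.

(2) $H^q(S,R^pf_*\cO_X(K_X+\up{L}))=0$ for all $p \ge 0$ and $q>0$.
\end{Thm}

\begin{proof}
(1) We may assume that $P$ is very ample.
A Fubini--Study metric then gives $E=\cO_X(-\up{L})$ a metric as above, and gives
$G=\cO_X(nL)$ a smooth metric with curvature form $n\theta$.
We define the forms with values in $E \otimes G^{-1}$ by the same charts, so that
Lemma~\ref{orbifold} applies to them as well.

By Lemma~\ref{orbifold}~(a), (b) and Proposition~\ref{MV}, the double complexes $A(E)$ and
$A(E \otimes G^{-1})$ are defined and compute the cohomology of $E$ and $E \otimes G^{-1}$
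on $X$.
Give each closed stratum a K\"ahler metric as in (c).
Lemma~\ref{harmonic} remains true, since the Bochner--Kodaira--Nakano identity holds on each
chart and integration by parts is valid on a compact orbifold.
The sections $s$ and $s^*$ are smooth on every chart.
Thus we have the maps (\ref{composition}), and their composition is bijective on total
cohomology exactly as in Theorem~\ref{surjective}.
Therefore $s: H^k(X,E \otimes G^{-1}) \to H^k(X,E)$ is surjective for all $k$, and Serre
duality on $X$ gives (1).

(2) A general $X'=f^*H$ is transversal, on every closed stratum $Y$, to all intersections of
components of $B \vert_Y$, where $B$ is the support of $L$.
Hence $L \vert_{X'}$ satisfies the assumptions of the theorem on $X'$, and
$\up{L \vert_{X'}}=\up{L} \vert_{X'}$.
The induction in the proof of Theorem~\ref{main}~(2) now applies with $K_X+\up{L}$ in place of
$K_X+L$.
\end{proof}

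\begin{thebibliography}{99}

\bibitem{Ambro}
F. Ambro.
{\em An injectivity theorem II}.
arXiv:1804.06337.

\bibitem{Baily}
W. L. Baily.
{\em The decomposition theorem for V-manifolds}.
Amer. J. Math. {\bf 78} (1956), 862--888.

\bibitem{Cao}
J. Cao.
{\em Hodge theory for twisted log-differential forms}.
arXiv:2602.14826.

\bibitem{CP}
J. Cao and M. P\u{a}un.
{\em $\partial\bar\partial$-lemmas and a conjecture of O. Fujino}.
arXiv:2303.16239.

\bibitem{CCM}
T. O. M. Chan, Y.-J. Choi and S. Matsumura.
{\em An injectivity theorem on snc compact K\"ahler spaces: an application of the theory of
harmonic integrals on log-canonical centers via adjoint ideal sheaves}.
arXiv:2307.12025.

\bibitem{CCM2}
T. O. M. Chan, Y.-J. Choi and S. Matsumura.
{\em Injectivity theorems for higher direct images under proper K\"ahler morphisms on snc spaces}.
arXiv:2409.14100.

\bibitem{Demailly}
J.-P. Demailly.
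{\em Complex analytic and differential geometry}.
Online book, Institut Fourier, 2012.

\bibitem{DPS}
J.-P. Demailly, T. Peternell and M. Schneider.
{\em Pseudo-effective line bundles on compact K\"ahler manifolds}.
Internat. J. Math. {\bf 12} (2001), 689--741.

\bibitem{Enoki}
I. Enoki.
{\em Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}.
In: Einstein metrics and Yang--Mills connections (Sanda, 1990), Dekker, 1993, 59--68.

\bibitem{EV}
H. Esnault and E. Viehweg.
{\em Lectures on vanishing theorems}.
DMV Seminar {\bf 20}, Birkh\"auser, 1992.

\bibitem{Fujino}
O. Fujino.
{\em Vanishing theorems}.
arXiv:1202.4200.

\bibitem{invent}
Y. Kawamata.
{\em Pluricanonical systems on minimal algebraic varieties}.
Invent. Math. {\bf 79} (1985), 567--588.

\bibitem{K}
Y. Kawamata.
{\em Hodge theory on generalized normal crossing varieties}.
arXiv:1104.0524.

\bibitem{Kollar}
J. Koll\'ar.
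{\em Higher direct images of dualizing sheaves I}.
Ann. of Math. {\bf 123} (1986), 11--42.

\bibitem{Ma}
X. Ma.
{\em Orbifolds and analytic torsions}.
Trans. Amer. Math. Soc. {\bf 357} (2005), 2205--2233.

\bibitem{Murayama}
T. Murayama.
{\em Injectivity theorems and cubical descent for schemes, stacks, and analytic spaces}.
arXiv:2406.10800.

\bibitem{QSZ}
C. Qing, H. Sun and X. Zhou.
{\em An injectivity theorem for log canonical pairs}.
arXiv:2612.39374.

\bibitem{Wu}
X. Wu.
{\em On the hard Lefschetz theorem for pseudoeffective line bundles}.
arXiv:1911.13253.

\end{thebibliography}

\end{document}
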